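\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cx}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{An Ordered Phase for the Two-State Axelrod Model\\ on Spread-Out Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Axelrod model each agent has $F$ cultural features, and neighbours copy features from one another at a rate proportional to the number they already share. Neighbours with nothing in common do not interact, so the dynamics can freeze with many cultural domains. Simulations have long indicated that lattices of dimension two or more have an ordered phase, in which one domain ends up covering nearly all the agents. We prove this for binary features and large interaction range. For every $d\geq 3$, $F\geq 3$ and $\eta>0$, if the range is a sufficiently large constant, then with high probability the final state on the $d$-dimensional torus of side $n$ has a domain containing a proportion $1-\eta$ of the sites. In dimension two a range of order $\sqrt{\log\log n}$ suffices. The condition $F\geq 3$ is necessary. The proof rests on a Peierls-type estimate that remains valid over the whole lifetime of the process.
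\end{abstract}

\section{Introduction}
\label{s:intro}

A basic question about models of social influence is whether local imitation leads to global agreement (see \cite{CFL09} for a survey). In the voter model \cite{HL75} on a finite connected graph it always does, since disagreeing neighbours never stop interacting. The answer is much less clear in the presence of homophily, the tendency of agents to interact mainly with those who resemble them.

The standard model combining the two effects is due to Axelrod \cite{Ax97}. Each site of a graph carries a \emph{culture}, a vector of $F$ features with $q$ possible values each. Two neighbours interact at a rate equal to the fraction of features on which they agree, and one of them then copies a feature on which they differ. On a finite graph the process stops when any two neighbours either agree completely or disagree completely. The maximal connected sets of sites with a common culture are called \emph{domains}. Simulations and mean-field approximations have led to the following predictions for large lattices.

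\begin{enumerate}
\item[(1)] Ordered phase: If $q$ is below a critical value, the largest final domain covers nearly the whole lattice, while for larger $q$ the final state is fragmented. This was found for the square lattice by Castellano, Marsili and Vespignani \cite{CMV00}; see also \cite{KETS03}.

\item[(2)] Effect of the range: For given $F$ and $q$, the final state is ordered once the range of interaction is large enough. Axelrod \cite{Ax97} observed that larger neighbourhoods leave fewer domains, and Stivala and Keeler \cite{SK16} located a critical range numerically for $F=5$.
\end{enumerate}

Most rigorous work concerns the line. Lanchier \cite{La12} proved clustering on $\Z$ for $F=q=2$, and Lanchier and Schweinsberg \cite{LS12} extended this to $q=2$ and all $F\geq 2$. Lanchier and Scarlatos \cite{LS13} proved fixation for $F\leq cq$, where $c\approx 0.567$. These arguments follow the disagreements as random walks on the edges of $\Z$, a description that is lost in higher dimensions. Li \cite{Li14} studied a planar box in the regime where $F$ and $q$ are both large, relating consensus to percolation of the initially compatible edges. Boudourides \cite{Bo26} recently classified the absorbing states on an arbitrary finite graph and bounded the absorption time. To our knowledge, the ordered phase has not been established in any dimension $d\geq 2$ with $F$, $q$ and the neighbourhood held fixed as the lattice grows.

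We establish it for $q=2$, every $F\geq 3$ and every $d\geq 3$, when the range is a large constant. In the plane we need the range to grow, though only like $\sqrt{\log\log n}$. We do not treat nearest-neighbour interactions or $q\geq 3$.

\subsection{Main Results}

Consider the Axelrod model with $F$ binary features on the torus $(\Z/n\Z)^d$, where two sites are neighbours if they are within distance $R$. The initial cultures are independent and uniform.

\begin{maintheorem}
\label{t:high}
Let $d\geq 3$, $F\geq 3$ and $0<\eta<1$. There exist constants $R_0$ and $C_0$ such that, for $R_0\leq R\leq \sqrt n$, with probability $1-O(n^{-d})$ the final state has a domain $\Delta$ with the following properties.
\begin{enumerate}
\item[(i)] $\Delta$ contains at least $(1-\eta)n^d$ sites.
\item[(ii)] $\Delta$ contains a proportion at least $1-\eta$ of the sites of every cube of side at least $C_0R\log n$.
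\end{enumerate}
\end{maintheorem}

The main case is that of fixed $R$ and $n\to\infty$. The next theorem treats the plane, where it allows tori whose side is doubly exponential in $R^2$.

\begin{maintheorem}
\label{t:plane}
Let $d=2$, $F\geq 3$ and $0<\eta<1$. There exist constants $R_0$ and $C_0$ such that the conclusion of Theorem \ref{t:high} holds whenever $R_0\sqrt{\log\log n}\leq R\leq \sqrt n$.
\end{maintheorem}

Both theorems are false for $F=2$, whatever the range; see Observation \ref{o:two}.

\subsection{Formal Model Definitions}
\label{s:def}

Let $V=(\Z/n\Z)^d$ and fix $p\in[1,\infty]$. For $x\in V$ let $\cn_x$ be the set of sites within $\ell^p$-distance $R$ of $x$, and let $N=|\cn_x|$. We count $x$ as its own neighbour, which only rescales time. A configuration is a map $\sigma:V\to\{0,1\}^F$. The \emph{opposite} $\bar v$ of a culture $v$ is obtained by changing all its features.

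{\bf Initial condition:} The cultures $\sigma_0(x)$, $x\in V$, are independent and uniform on $\{0,1\}^F$.

{\bf Transition rates:} At rate one, each site $x$ picks $y$ uniformly from $\cn_x$. Suppose their cultures differ in $k$ features. If $k\in\{0,F\}$, nothing happens. Otherwise, with probability $a_k$, the site $x$ chooses one of these $k$ features uniformly and copies it from $y$. We call this a \emph{flip at $x$}, and we write $\cl$ for the generator of the chain $(\sigma_t)_{t\geq 0}$.

The Axelrod model is the case $a_k=1-k/F$. Our proofs apply to any fixed $a_1,\ldots,a_{F-1}\in(0,1]$, and we put $a=\min_k a_k$. Let $\tau$ be the absorption time. The following facts are known (see \cite{La12,Bo26}); we include the short proof.

\begin{observation}
\label{o:absorb}
A configuration is absorbing if and only if it takes values in $\{v,\bar v\}$ for some culture $v$. Moreover $\E\tau\leq NF^2n^{2d}/a$.
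\end{observation}

\begin{proof}
The first statement holds because the graph is connected. Let $M_t\in[0,Fn^d]$ be the total number of ones in $\sigma_t$. A feature is copied from $x$ to $y$ and from $y$ to $x$ at the same rate, so $M_t$ is a martingale with jumps $\pm1$. It jumps at rate at least $a/N$ before $\tau$. Hence $(a/N)\,\E(\tau\wedge t)\leq \E M_t^2\leq F^2n^{2d}$ for all $t$.
\end{proof}

Thus every partition of $V$ into two sets gives absorbing states, and the question is which of them the dynamics selects. For $F=2$, polarised outcomes are familiar from the closely related constrained voter model \cite{VKR03,VR04}.

\begin{observation}
\label{o:two}
If $F=2$ and $n$ is large, then with probability at least $1/5$ two cultures each occupy at least a tenth of the sites at time $\tau$.
\end{observation}

\begin{proof}
A flip now copies a whole culture, so the number $n_v$ of sites with culture $v$ is a martingale. Since $n_v$ and $n_{\bar v}$ never jump together, $n_{00}n_{11}+n_{01}n_{10}$ is a martingale too. If $\xi$ is the final proportion of the minority culture, it follows that $\E\,\xi(1-\xi)=(1-n^{-d})/8$. The left side is at most $0.09+0.16\,\P(\xi\geq 1/10)$.
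\end{proof}

\subsection{Outline of the proof}

By symmetry it is enough to study final states made of the two \emph{pure} cultures $0\cdots0$ and $1\cdots1$. Call a site with any other culture a \emph{hybrid}. Where hybrids are rare they evolve approximately as a multitype branching random walk, as is usual for long-range particle systems \cite{BDS89}. Suppose the two pure cultures meet along a large interface. A hybrid with one foreign feature can acquire a second one from the other side. If $F\geq 3$ it is then still a hybrid, and this makes the branching random walk supercritical. Consequently a piece of interface is exponentially unlikely, in $N$, to lose its hybrids and freeze.

This local statement is not enough. The range is fixed and the process runs for a time that grows with $n$, so rare local events occur again and again. A frozen piece of interface also stays frozen until hybrids come back to it. We must therefore exclude the possibility that a large wall is assembled one piece at a time, and we have no control over where or when the hybrids will be present.

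We do so by comparing rates. A new frozen piece can be created only where there are hybrids. The same hybrids threaten an existing piece at distance $s$, at a rate that is smaller by a factor at most exponential in $s$. We sum over all sets $\Gamma$ of pieces with weights $e^{-\kappa\Psi(\Gamma)}$, where $\Psi(\Gamma)$ is the largest total length needed to join the points of $\Gamma$ greedily, one after another. With these weights the creation terms in the generator are dominated by the destruction terms, except for the creation of the very first piece. It follows that in the final state $\Psi(\Gamma)$ is at least of order $N|\Gamma|$ for every large set $\Gamma$ of pieces of interface.

On the other hand, a large separating surface in dimension $d\geq 3$ contains a large set with $\Psi(\Gamma)=O(|\Gamma|)$. This proves Theorem \ref{t:high}. For a curve $\Psi(\Gamma)$ is of order $|\Gamma|\log|\Gamma|$, which accounts for the condition on $R$ in Theorem \ref{t:plane}.

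{\bf Organisation of the paper:} In \S~\ref{s:blocks} we state the main estimate, Theorem \ref{t:sparse}, and deduce Theorem \ref{t:high} from it. We construct a Lyapunov function for one block in \S~\ref{s:single}, and combine these functions in \S~\ref{s:many} to prove Theorem \ref{t:sparse}. Theorem \ref{t:plane} is proved in \S~\ref{s:plane}, and \S~\ref{s:open} lists some remaining problems.

\section{Coarse Graining: Mixed Blocks}
\label{s:blocks}

\subsection{Cells and blocks}

Unless stated otherwise, $d\geq 2$, $F\geq 3$ and $8d\leq R\leq\sqrt n$. Put $r=\lceil R/4d\rceil$ and cut $\Z/n\Z$ into $m$ intervals of length $r$ or $r+1$. These lengths are at most $R/2d$, so $m\geq \sqrt n$. Products of the intervals partition $V$ into \emph{cells} $Q_z$, indexed by $z\in\T=(\Z/m\Z)^d$. We write $z(x)$ for the index of the cell containing $x$, and $|z-z'|$ for the nearest-neighbour graph distance on $\T$. For an edge $e=\{z,z'\}$ of $\T$, let $Q_e=Q_z\cup Q_{z'}$. With $c_0=(12d)^{-d}$ we have the following properties.
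\begin{itemize}
\item Any two sites of $Q_e$ are neighbours. In particular $|Q_e|\leq N$.
\item Every cell has at least $c_0N$ sites.
\item If $y\in\cn_x$, then $z(x)$ and $z(y)$ are within $\ell^\infty$-distance $5d$.
\end{itemize}

{\bf Parameters:} Given $\eta$, put
\[
\varepsilon=\frac{\eta}{4\cdot 6^d},\qquad \nu=\frac{c_0\varepsilon}{4},\qquad j=\frac{\varepsilon\nu}{4d},
\]
and fix an integer $L\geq\max\{5d,1/\varepsilon\}$ such that
\begin{equation}
\label{e:L}
\frac{a^2\nu^4 jL}{16d}\geq 5^{d+2}d^2+1.
\end{equation}
A \emph{constant} may depend on $d$, $F$, $\eta$ and the $a_k$, but never on $R$ or $n$. The letters $c$ and $C$ denote positive constants that may change from line to line. We always take $n$ sufficiently large.

Write $[\ell]=\{0,\ldots,\ell-1\}$. The \emph{block} at $b\in\T$ is the cube $b+[L]^d\subseteq\T$. Different blocks may overlap. For an edge $e$ of $\T$ and $b\in \T$, define
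\[
\mu_e=\frac1N\min_{i\in\{0,1\}}\#\{x\in Q_e:\text{the first feature of }\sigma(x)\text{ is }i\},
\qquad
J_b=\frac{1}{L^{d-1}}\sum_{e\subseteq b+[L]^d}(\mu_e-\nu)_+ .
\]
The quantity $J_b$ measures the amount of interface in the block.

\begin{definition}
A point $b\in\T$ is {\bf mixed} in $\sigma$ if $J_b\geq 2j$. For a nonempty set $\Gamma\subseteq\T$, let
\[
\Psi(\Gamma)=\max\sum_{i=2}^{|\Gamma|}\dist\bigl(b_i,\{b_1,\ldots,b_{i-1}\}\bigr),
\]
where the maximum is over all orderings $b_1,\ldots,b_{|\Gamma|}$ of $\Gamma$.
\end{definition}

Thus $\Psi(\Gamma)$ is the worst-case cost of the greedy algorithm for the online Steiner tree problem of Imase and Waxman \cite{IW91}. It vanishes on singletons.

\begin{observation}
\label{o:psi}
\begin{enumerate}
\item[(i)] If $b\notin\Gamma$, then $\Psi(\Gamma\cup\{b\})\geq\Psi(\Gamma)+\dist(b,\Gamma)$.
\item[(ii)] If $\Gamma$ is the disjoint union of nonempty sets $\Gamma_1,\ldots,\Gamma_g$, then $\Psi(\Gamma)\leq\Psi(\Gamma')+\sum_i\Psi(\Gamma_i)$ for some set $\Gamma'$ consisting of one point from each $\Gamma_i$.
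\end{enumerate}
\end{observation}

\begin{proof}
For (i), append $b$ to an optimal ordering of $\Gamma$. For (ii), take an optimal ordering of $\Gamma$ and let $\Gamma'$ consist of the first point of each $\Gamma_i$. The distances can only increase if a point of $\Gamma'$ is compared only with its predecessors in $\Gamma'$, and a point of $\Gamma_i\setminus\Gamma'$ only with its predecessors in $\Gamma_i$.
\end{proof}

Both main theorems are deterministic consequences of the following estimate.

\begin{theorem}
\label{t:sparse}
There exist positive constants $\kappa$, $c_*$ and $R_1$ with the following property. Let $R_1\leq R\leq\sqrt n$ and $\theta=c_*N$. With probability at least $1-2^Fn^{-d}$, every nonempty set $\Gamma$ of points that are mixed in $\sigma_\tau$ satisfies
\begin{equation}
\label{e:sparse}
\theta|\Gamma|\leq\kappa\Psi(\Gamma)+7d\log n .
\end{equation}
\end{theorem}

Its proof occupies \S~\ref{s:single} and \S~\ref{s:many}. In the rest of this section we derive Theorem \ref{t:high}.

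\subsection{Boundaries of domains}

Fix an absorbing configuration. For $D\subseteq V$, $z\in\T$ and $\ell\leq m$, define
\[
\rho_D(z,\ell)=\frac1{\ell^d}\sum_{z'\in z+[\ell]^d}\frac{|D\cap Q_{z'}|}{|Q_{z'}|}.
\]
Shifting a cube by one step replaces only one of its $\ell$ layers, so
\begin{equation}
\label{e:lip}
|\rho_D(z,\ell)-\rho_D(z',\ell)|\leq |z-z'|/\ell .
\end{equation}
We use the following form of the isoperimetric inequality, proved by the standard coordinate-path argument.

\begin{lemma}
\label{l:lines}
Let $\rho:[s]^d\to[0,1]$ have mean $\bar\rho$, and let $0<t<1$. Call an axis-parallel line of $[s]^d$ \emph{crossing} if it contains a point where $\rho\leq\bar\rho+t$ and a point where $\rho\geq\bar\rho-t$. Then in some direction there are at least $ts^{d-1}/d$ crossing lines.
\end{lemma}

\begin{proof}
Suppose not. Call a point high if $\rho>\bar\rho+t$ and low if $\rho<\bar\rho-t$, and let $p_+$ and $p_-$ be the proportions of such points. A line that is not crossing is entirely high or entirely low. Join two independent uniform points by changing one coordinate at a time. Each of the $d$ lines used is uniform among the lines in its direction, so with probability greater than $1-t$ none is crossing. In that case the two points are both high or both low. Hence $\max\{p_+,p_-\}\geq p_+^2+p_-^2>1-t$.

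If $p_+>1-t$, then $\bar\rho+t<1$ and $\bar\rho>(1-t)(\bar\rho+t)>\bar\rho$, a contradiction. The other case follows by considering $1-\rho$.
\end{proof}

\begin{lemma}
\label{l:mixed}
If $D$ is a union of domains and $\rho_D(b,L)\in[\varepsilon,1-\varepsilon]$, then $b$ is mixed.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:lines} with $t=\varepsilon/2$ to the densities of $D$ in the cells of the block. On a crossing line every cell satisfies at least one of the two inequalities, and each inequality is satisfied somewhere. So the line has an edge $e$ such that each inequality holds at an endpoint of $e$. The set $Q_e$ then contains at least $c_0\varepsilon N/2=2\nu N$ sites of $D$ and at least $2\nu N$ sites outside $D$. A site of the first kind and a site of the second kind are neighbours in different domains, and hence have opposite cultures. Therefore $\mu_e\geq2\nu$. There are at least $\varepsilon L^{d-1}/2d$ parallel crossing lines, so $J_b\geq\varepsilon\nu/2d=2j$.
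\end{proof}

The next lemma reduces both main theorems to a statement about a single scale.

\begin{lemma}
\label{l:giant}
Let $1/\varepsilon\leq\ell\leq C\log n$. Suppose that
\begin{equation}
\label{e:dichotomy}
\rho_D(z,\ell)\notin[2\varepsilon,1-2\varepsilon]\quad\text{for every union of domains $D$ and every $z\in\T$.}
\end{equation}
Then some domain satisfies (i) and (ii) of Theorem \ref{t:high}, with $C_0=C$.
\end{lemma}

\begin{proof}
By \eqref{e:lip}, each union of domains is either \emph{small}, meaning $\rho_D(z,\ell)<2\varepsilon$ for all $z$, or \emph{large}, meaning $\rho_D(z,\ell)>1-2\varepsilon$ for all $z$. Start from the empty set and add the domains one at a time. The domain $\Delta$ that turns a small union into a large one satisfies $\rho_\Delta(z,\ell)>1-4\varepsilon$ for all $z$. So every cube of $\ell^d$ cells has at most $4\varepsilon(2r\ell)^d$ sites outside $\Delta$.

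A cube in $V$ of side $s\geq r\ell$ is covered by at most $(3s/r\ell)^d$ such cubes of cells. It therefore has at most $4\cdot6^d\varepsilon s^d=\eta s^d$ sites outside $\Delta$. Since $r\ell\leq CR\log n\leq n$, this gives (ii), and (i) is the case $s=n$.
\end{proof}

To find a set of mixed points with small $\Psi$, we apply Lemma \ref{l:lines} on a sequence of scales. For $k\geq 0$, put
\[
t_k=\varepsilon2^{-k-1},\qquad \varepsilon_k=2\varepsilon-\varepsilon2^{-k},\qquad s_k=\lceil 4d/t_k\rceil,\qquad \ell_0=L,\qquad \ell_{k+1}=s_k\ell_k .
\]
Let $g_k=4^k\ell_k/L$ and $A_k=dL\sum_{i<k}s_i4^{-i}$. Since $s_k\leq 9d\,2^k/\varepsilon$, we have $A_k\leq A:=18d^2L/\varepsilon$. Note also that $\varepsilon_{k+1}-t_k=\varepsilon_k$ and $1/\ell_k\leq 2t_k$.

\begin{lemma}
\label{l:surface}
Let $d\geq3$ and $\ell_k\leq m$. Let $D$ be a union of domains with $\rho_D(z,\ell_k)\in[\varepsilon_k,1-\varepsilon_k]$. Then $z+[\ell_k]^d$ contains a set $\Gamma$ of $g_k$ mixed points with $\Psi(\Gamma)\leq A_kg_k$.
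\end{lemma}

\begin{proof}
The case $k=0$ is Lemma \ref{l:mixed}. Assume the statement for $k$, and suppose that $\bar\rho=\rho_D(z,\ell_{k+1})$ lies in $[\varepsilon_{k+1},1-\varepsilon_{k+1}]$. Divide $z+[\ell_{k+1}]^d$ into $s_k^d$ cubes of side $\ell_k$, and apply Lemma \ref{l:lines} to their densities with $t=t_k$. Since $d\geq3$, there are at least $t_ks_k^2/d\geq4s_k$ parallel crossing lines. They correspond to disjoint columns of cubes.

In each such column, slide a cube of side $\ell_k$ in unit steps from a position with density at most $\bar\rho+t_k$ to a position with density at least $\bar\rho-t_k$. A step changes the density by at most $2t_k$. So at some position the density is within $t_k$ of $\bar\rho$, and hence lies in $[\varepsilon_k,1-\varepsilon_k]$. Apply the induction hypothesis at this position in $4s_k$ of the columns, and let $\Gamma$ be the union of the resulting sets. Then $|\Gamma|=4s_kg_k=g_{k+1}$. The large cube has diameter at most $d\ell_{k+1}$, so Observation \ref{o:psi}(ii) gives
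\[
\Psi(\Gamma)\leq A_kg_{k+1}+4s_k\,d\ell_{k+1}=A_{k+1}g_{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}]
Choose $R_0\geq R_1$ so that $\theta>\kappa A+7d$ whenever $R\geq R_0$, and work on the event of Theorem \ref{t:sparse}. Let $k$ be the least integer with $g_k\geq\log n$. Then
\[
\ell_k=s_{k-1}4^{-(k-1)}Lg_{k-1}\leq(9dL/\varepsilon)\log n\leq m.
\]
If \eqref{e:dichotomy} failed for $\ell=\ell_k$, then Lemma \ref{l:surface} and \eqref{e:sparse} would give $\theta g_k\leq(\kappa A+7d)g_k$, which is false. Now apply Lemma \ref{l:giant}.
\end{proof}

\section{Estimates for a Single Block}
\label{s:single}

Let $k(x)$ be the number of ones in $\sigma(x)$. Put
\[
P_0=\{x:k(x)=0\},\qquad P_1=\{x:k(x)=F\},\qquad P=P_0\cup P_1,\qquad H=V\setminus P.
\]
Sites of $P$ are \emph{pure} and sites of $H$ are \emph{hybrids}. Two pure sites never cause a flip. A pure site copies from a given hybrid neighbour at rate at least $a/N$, and then becomes a hybrid.

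Let $K=8d/(ac_0)$. For $b,z\in\T$ and $x\in V$, define
\[
h(z)=\frac{|H\cap Q_z|}{N},\qquad \chi_b(x)=K^{-|z(x)-b|},\qquad S_b=\frac1N\sum_{x\in H}\chi_b(x)=\sum_{z\in\T}K^{-|z-b|}h(z).
\]
We think of $S_b$ as the activity seen from $b$. Clearly
\begin{equation}
\label{e:compare}
S_b\leq K^{|b-b'|}S_{b'},\qquad S_b\leq C,\qquad \sum_{b\in\T}\chi_b(x)\leq C .
\end{equation}
Let $\omega(x)$ be the total rate of flips at $x$. Then $\omega(x)\leq 1_{\{x\in H\}}+|H\cap\cn_x|/N$. Since $\chi_b(x)\leq C\chi_b(y)$ for $y\in\cn_x$, we get
\begin{equation}
\label{e:rate}
\frac1N\sum_{x\in V}\omega(x)\chi_b(x)\leq CS_b .
\end{equation}
Call a function of the configuration \emph{$b$-regular} if every flip at $x$ changes it by at most $C\chi_b(x)/N$. By \eqref{e:rate}, a $b$-regular function $X$ satisfies $|\cl X|\leq CS_b$. This section is devoted to the following proposition.

\begin{proposition}
\label{p:local}
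If $R$ exceeds a suitable constant, there are $b$-regular functions $U_b$, $b\in\T$, such that in every configuration the following hold.
\begin{enumerate}
\item[(i)] If $H=\emptyset$ and $b$ is mixed, then $U_b=1$.
\item[(ii)] $U_b\leq 1-4h(b)/c_0$.
\item[(iii)] $\cl U_b\leq\bigl(-2+C1_{\{U_b\leq-1\}}\bigr)S_b$.
\end{enumerate}
\end{proposition}

\subsection{Spread of hybrids}

The first lemma expresses the fact that activity propagates towards $b$. It holds in every configuration, however dense the hybrids are.

\begin{lemma}
\label{l:spread}
We have $\cl S_b\geq S_b-4d\,h(b)$.
\end{lemma}

\begin{proof}
Call $z$ \emph{crowded} if $h(z)\geq c_0/2$. A cell that is not crowded has at least $c_0N/2$ pure sites, and each hybrid flips at rate at most one. Hence
\[
\cl h(z)\geq-h(z)+\frac{ac_0}{2}\,1_{\{z\text{ not crowded}\}}\sum_{z':\,|z'-z|=1}h(z').
\]
For each $z\neq b$ choose an adjacent point $\pi(z)$ that is one step closer to $b$. Since $ac_0K/2=4d$, we obtain
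\begin{equation}
\label{e:spread}
\cl S_b\geq-S_b+4d\sum_{\substack{z\neq b\\ \pi(z)\text{ not crowded}}}K^{-|z-b|}h(z).
\end{equation}
If $\pi(z)$ is crowded, then $h(z)\leq1\leq2h(\pi(z))/c_0$. The map $\pi$ is at most $2d$-to-one, so such points $z$ contribute at most $4dS_b/(c_0K)\leq S_b/2$ to $S_b$. The sum in \eqref{e:spread} is therefore at least $S_b/2-h(b)$, and the lemma follows.
\end{proof}

\subsection{Growth of hybrids at an interface}

Fix $b$. Let $\Lambda$ and $\Lambda^+$ be the unions of the cells whose $\ell^\infty$-distance from the block $b+[L]^d$ is less than $L$ and less than $2L$ respectively. Then $\Lambda^+$ contains every neighbour of a site of $\Lambda$. Also $|\Lambda|\leq(3L)^dN$ and $|\Lambda^+|\leq(5L)^dN$. Put $h^+=|H\cap\Lambda^+|/N$. Since $\chi_b\geq c$ on $\Lambda^+$, we have $h^+\leq CS_b$.

Let $\cx=\Lambda\times\{1,\ldots,F-1\}$. Functions on $\cx$ are extended by zero to $V\times\{0,\ldots,F\}$. For any configuration $\sigma$, define a matrix $\ca=\ca_\sigma$, acting on functions on $\cx$, by
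\begin{align*}
\ca\varphi(x,k)={}&\frac{a_k}{N}\sum_{y\in\cn_x\cap P_0}\bigl[\varphi(x,k-1)-\varphi(x,k)+\varphi(y,1)\bigr]\\
&+\frac{a_{F-k}}{N}\sum_{y\in\cn_x\cap P_1}\bigl[\varphi(x,k+1)-\varphi(x,k)+\varphi(y,F-1)\bigr].
\end{align*}
It records the mean effect of the interactions between a hybrid with $k$ ones, placed at $x$, and the pure sites of $\sigma$. Its off-diagonal entries are nonnegative.

\begin{lemma}
\label{l:growth}
There are constants $\gamma,c_1>0$ such that, if $J_b\geq j$ and $h^+\leq\nu/2$, then there is a function $\varphi:\cx\to[c_1,1]$ with $\ca\varphi\geq\gamma\varphi$.
\end{lemma}

\begin{proof}
Let $W=P\cap\Lambda$. For neighbours $x,y\in P$, put $a_{xy}=a_1$ if they have the same culture and $a_{xy}=a_{F-1}$ otherwise. For $x\in W$, let $\alpha(x)$ be the proportion of sites of $\cn_x$ whose culture is opposite to that of $x$. For a function $f$ on $W$, extended by zero to $V$, define
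\[
\cg f(x)=\frac1N\sum_{y\in\cn_x\cap P}a_{xy}\bigl(f(y)-f(x)\bigr)+\frac{a^2}{2N}\sum_{y\in\cn_x\cap W}\alpha(x)\alpha(y)f(y),\qquad x\in W.
\]
The matrix $\cg$ is symmetric with nonnegative off-diagonal entries. Let $\lambda$ be its largest eigenvalue. By the Perron--Frobenius theorem there is an associated eigenvector $f\geq0$, which we normalise by $\max f=1$. Evaluating $\cg f$ at a maximum of $f$ shows that $\lambda\leq1$.

{\bf The eigenvalue is positive.} Let $\psi(x)=\bigl(1-\dist_\infty(z(x),b+[L]^d)/L\bigr)_+$. This function vanishes outside $\Lambda$, and its restriction to $W$ satisfies
\[
\langle\psi,\cg\psi\rangle=-\frac1{2N}\sum_{\substack{x,y\in P\\ y\in\cn_x}}a_{xy}\bigl(\psi(x)-\psi(y)\bigr)^2+\frac{a^2}{2N}\sum_{\substack{x,y\in W\\ y\in\cn_x}}\alpha(x)\alpha(y)\psi(x)\psi(y).
\]
In the first sum only sites of $\Lambda^+$ contribute, and $|\psi(x)-\psi(y)|\leq5d/L$. So the first term is at least $-5^{d+2}d^2NL^{d-2}$.

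Since $J_b\geq j$ and $\mu_e\leq1$, at least $jL^{d-1}$ edges $e$ of the block have $\mu_e>\nu$. As $h^+\leq\nu/2$, for each of them $Q_e$ contains at least $\nu N/2$ sites of $P_0$ and at least $\nu N/2$ sites of $P_1$. Thus $\alpha\geq\nu/2$ and $\psi=1$ on $Q_e\cap P$, and the pairs in this set contribute at least $a^2\nu^4N/8$ to the second term. A pair lies in at most $2d$ of the sets $Q_e$, so the second term is at least $a^2\nu^4jNL^{d-1}/16d$.

By \eqref{e:L} we conclude that $\langle\psi,\cg\psi\rangle\geq NL^{d-2}$. Since $\langle\psi,\psi\rangle\leq(3L)^dN$,
\[
\lambda\geq\gamma:=3^{-d}L^{-2}.
\]

{\bf The eigenvector is bounded below.} Put $\bar f(x)=N^{-1}\sum_{y\in\cn_x}f(y)$. For $x\in W$ the eigenvalue equation reads
\[
\Bigl(\lambda+\frac1N\sum_{y\in\cn_x\cap P}a_{xy}\Bigr)f(x)=\frac1N\sum_{y\in\cn_x\cap W}\Bigl(a_{xy}+\frac{a^2}2\alpha(x)\alpha(y)\Bigr)f(y).
\]
The factor on the left lies in $[a/2,2]$, because at least half of $\cn_x$ is pure. The coefficients on the right lie in $[a,2]$. Therefore
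\begin{equation}
\label{e:harnack}
\frac a2\,\bar f(x)\leq f(x)\leq\frac4a\,\bar f(x),\qquad x\in W.
\end{equation}
Let $\hat f(z)=N^{-1}\sum_{y\in Q_z}f(y)$. A neighbourhood meets at most $(11d)^d$ cells. So the upper bound in \eqref{e:harnack}, used at a maximum of $f$, shows that $\hat f\geq c$ on some cell of $\Lambda$.

If $z$ and $z'$ index adjacent cells of $\Lambda$, then $\bar f\geq\hat f(z)$ on $Q_{z'}$, and $Q_{z'}$ has at least $c_0N/2$ pure sites. The lower bound in \eqref{e:harnack} gives $\hat f(z')\geq(ac_0/4)\hat f(z)$. Iterating this at most $3dL$ times shows that $\hat f\geq c$ on all cells of $\Lambda$. Hence $\bar f\geq c$ on $\Lambda$, and $f\geq c$ on $W$.

{\bf Construction of $\varphi$.} For $(x,k)\in\cx$, define
\[
\varphi(x,k)=
\begin{cases}
f(x) & \text{if $x\in P_0$ and $k=1$, or if $x\in P_1$ and $k=F-1$,}\\
a\bar f(x)/2 & \text{otherwise.}
\end{cases}
\]
Then $c_1\leq\varphi\leq1$ for a constant $c_1>0$. In the definition of $\ca\varphi$, the terms $\varphi(y,1)$ and $\varphi(y,F-1)$ all equal $f(y)$. If $(x,k)$ falls in the second case, it follows that
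\[
\ca\varphi(x,k)\geq-\varphi(x,k)+a\bar f(x)=\varphi(x,k).
\]
Now let $x\in P_0\cap\Lambda$. Since $F\geq3$, the pair $(x,2)$ belongs to $\cx$, and it falls in the second case. Hence
\[
\ca\varphi(x,1)=\frac1N\sum_{y\in\cn_x\cap P}a_{xy}\bigl(f(y)-f(x)\bigr)+a_{F-1}\,\alpha(x)\,\frac a2\bar f(x)\geq\cg f(x)=\lambda\varphi(x,1).
\]
For $x\in P_1\cap\Lambda$ and $k=F-1$, the same computation applies with $(x,F-2)$ in place of $(x,2)$. As $\gamma\leq\lambda\leq1$, the lemma is proved.
\end{proof}

We have no control on how the function $\varphi$ varies with $\sigma$. The next lemma replaces it by a function that changes little under a flip.

\begin{lemma}
\label{l:Y}
There is a $b$-regular function $Y_b\geq0$, which vanishes when $H=\emptyset$, such that
\[
\cl Y_b\geq h(b)-C\Bigl(S_b+\frac1N\Bigr)S_b\qquad\text{whenever $J_b\geq j$ and $h^+\leq\nu/2$.}
\]
\end{lemma}

\begin{proof}
Let $T=\gamma^{-1}\log(2/c_1)$, and let $\mathbf 1$ be the function equal to one on $\cx$. For every configuration $\sigma$, put
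\[
u_\sigma=\int_0^Te^{t\ca_\sigma}\mathbf 1\,dt,\qquad Y_b(\sigma)=\frac1N\sum_{x\in H\cap\Lambda}u_\sigma(x,k(x)).
\]
The matrices $e^{t\ca_\sigma}$ are nonnegative, and $\|\ca_\sigma\|\leq3$ in the operator norm on $\ell^\infty(\cx)$. So $0\leq u_\sigma\leq C$.

Suppose $\sigma'$ is obtained from $\sigma$ by one flip. If the flip is outside $\Lambda^+$, then neither $u_\sigma$ nor $Y_b$ changes. Otherwise $\|\ca_{\sigma'}-\ca_\sigma\|\leq3/N$. Since $\|e^{t\ca_{\sigma'}}-e^{t\ca_\sigma}\|\leq te^{3t}\|\ca_{\sigma'}-\ca_\sigma\|$, we get
\begin{equation}
\label{e:ulip}
\|u_{\sigma'}-u_\sigma\|_\infty\leq C/N.
\end{equation}
As $|\Lambda|\leq CN$ and $\chi_b\geq c$ on $\Lambda^+$, the function $Y_b$ is $b$-regular.

Now assume that $J_b\geq j$ and $h^+\leq\nu/2$. Lemma \ref{l:growth} gives $e^{T\ca}\mathbf 1\geq e^{T\ca}\varphi\geq e^{\gamma T}\varphi\geq2$ on $\cx$. Consequently
\begin{equation}
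\label{e:Au}
\ca u_\sigma=e^{T\ca}\mathbf 1-\mathbf 1\geq1\quad\text{on }\cx .
\end{equation}
We compute $\cl Y_b$ by first holding the function $u_\sigma$ fixed and then accounting for its change. There are four contributions.
\begin{itemize}
\item Interactions, in either direction, between a hybrid $x\in\Lambda$ and its pure neighbours contribute exactly $N^{-1}\ca u_\sigma(x,k(x))$. By \eqref{e:Au} the total is at least $|H\cap\Lambda|/N\geq h(b)$.
\item Interactions between a hybrid outside $\Lambda$ and a pure site contribute a nonnegative amount.
\item An interaction between two hybrids contributes only if both lie in $\Lambda^+$. There are at most $(Nh^+)^2$ such ordered pairs, each with rate at most $1/N$ and effect at most $C/N$. The total is at least $-C(h^+)^2$.
\item The function $u_\sigma$ changes only at flips in $\Lambda^+$, whose total rate is at most $CNS_b$ by \eqref{e:rate}. After such a flip there are at most $Nh^++1$ hybrids in $\Lambda$. By \eqref{e:ulip} the total is at least $-C(h^++1/N)S_b$.
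\end{itemize}
Adding these and using $h^+\leq CS_b$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
Let $X_b=S_b+4dY_b$. This function is $b$-regular, it vanishes when $H=\emptyset$, and $X_b\geq S_b\geq h(b)$. By Lemmas \ref{l:spread} and \ref{l:Y}, and since $h^+\leq CS_b$, there is a constant $\delta>0$ such that for all large $R$,
\begin{equation}
\label{e:X}
\cl X_b\geq S_b/2\qquad\text{whenever $J_b\geq j$ and $S_b\leq\delta$.}
\end{equation}
Let $G_b$ be the truncation of $2J_b/j-3$ to the interval $[-1,1]$. Then $G_b=1$ if $b$ is mixed, and $G_b=-1$ if $J_b\leq j$. The function $G_b$ is $b$-regular, so $|\cl G_b|\leq C_1S_b$ for a constant $C_1$. Define
\[
U_b=G_b-\beta X_b,\qquad\text{where }\beta=\max\{2/\delta,\ 2C_1+4,\ 4/c_0\}.
\]
This function is $b$-regular and satisfies (i) and (ii).

If $U_b>-1$, then $G_b>-1$ and $\beta X_b<2$, so $J_b>j$ and $S_b<\delta$. In that case \eqref{e:X} gives $\cl U_b\leq(C_1-\beta/2)S_b\leq-2S_b$. If $U_b\leq-1$, regularity gives $\cl U_b\leq CS_b$. This proves (iii).
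\end{proof}

\section{Estimates for Many Blocks}
\label{s:many}

\subsection{Products over blocks}

For $\Gamma\subseteq\T$ and $\theta=c_*N$, define
\[
Z_\Gamma=\exp\Bigl(\theta\sum_{b\in\Gamma}U_b\Bigr),\qquad Z_\emptyset=1 .
\]

\begin{lemma}
\label{l:product}
If the constant $c_*$ is small enough and $R$ exceeds a suitable constant, then for every $\Gamma\subseteq\T$ we have $\E Z_\Gamma(\sigma_0)\leq1$ and
\begin{equation}
\label{e:product}
\cl Z_\Gamma\leq\theta\sum_{b\in\Gamma}S_b\bigl(Z_{\Gamma\setminus\{b\}}-Z_\Gamma\bigr).
\end{equation}
\end{lemma}

\begin{proof}
At time zero the sites are hybrids independently, each with probability at least $1/2$. Take $c_*\leq c_0/4$, so that $s=4c_*/c_0\leq1$ and $1-e^{-s}\geq s/2$. Then
\[
\E\,e^{-4\theta h(b)/c_0}=\E\,e^{-s|H\cap Q_b|}\leq(1-s/4)^{c_0N}\leq e^{-\theta}.
\]
Distinct points $b$ index disjoint cells, so Proposition \ref{p:local}(ii) gives $\E Z_\Gamma(\sigma_0)\leq1$.

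Let $\chi_\Gamma=\sum_{b\in\Gamma}\chi_b$, which is bounded by a constant by \eqref{e:compare}. A flip at $x$ changes $\log Z_\Gamma$ by at most $Cc_*\chi_\Gamma(x)$, and this is at most one if $c_*$ is small. Using $e^y\leq1+y+y^2$ for $|y|\leq1$, and then \eqref{e:rate}, we obtain
\[
\frac{\cl Z_\Gamma}{Z_\Gamma}\leq\theta\sum_{b\in\Gamma}\cl U_b+Cc_*^2\sum_{x\in V}\omega(x)\chi_\Gamma(x)\leq\theta\sum_{b\in\Gamma}\bigl(\cl U_b+Cc_*S_b\bigr).
\]
The last constant $C$ depends neither on $\Gamma$ nor on $c_*$, so we may assume that $Cc_*\leq1$. By Proposition \ref{p:local}(iii),
\[
\cl Z_\Gamma\leq\theta\sum_{b\in\Gamma}S_b\bigl(-1+C1_{\{U_b\leq-1\}}\bigr)Z_\Gamma .
\]
Finally, $1_{\{U_b\leq-1\}}Z_\Gamma\leq e^{-\theta}Z_{\Gamma\setminus\{b\}}$, and $Ce^{-\theta}\leq1$ once $R$ is large.
\end{proof}

\subsection{Summing over sets}

The rates $S_b$ in \eqref{e:product} are random and may be arbitrarily small. Apart from their boundedness, we use only the comparison between $S_b$ and $S_{b'}$ in \eqref{e:compare}. Fix a constant $\kappa$ such that
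\begin{equation}
\label{e:kappa}
\sum_{z\in\Z^d\setminus\{0\}}(Ke^{-\kappa})^{\|z\|_1}\leq\frac12,
\end{equation}
and define
\[
w(\Gamma)=e^{-\kappa\Psi(\Gamma)},\qquad Z=\sum_{\emptyset\neq\Gamma\subseteq\T}w(\Gamma)Z_\Gamma .
\]

\begin{lemma}
\label{l:sum}
Under the assumptions of Lemma \ref{l:product}, $\E Z(\sigma_0)\leq2m^d$ and $\cl Z\leq C\theta m^d$.
\end{lemma}

\begin{proof}
Let $\Gamma\neq\emptyset$ and $b\notin\Gamma$, and let $b'$ be a point of $\Gamma$ nearest to $b$. Observation \ref{o:psi}(i) gives $w(\Gamma\cup\{b\})\leq e^{-\kappa|b-b'|}w(\Gamma)$. Summing over $b$ and using \eqref{e:compare} and \eqref{e:kappa}, we get
\begin{equation}
\label{e:weights}
\sum_{b\notin\Gamma}w(\Gamma\cup\{b\})\leq\frac12|\Gamma|\,w(\Gamma),\qquad
\sum_{b\notin\Gamma}w(\Gamma\cup\{b\})S_b\leq\frac12w(\Gamma)\sum_{b'\in\Gamma}S_{b'} .
\end{equation}
Let $w_g$ be the total weight of the sets of size $g$. Then $w_1=m^d$, and the first inequality in \eqref{e:weights} gives $(g+1)w_{g+1}\leq gw_g/2$. Hence $\E Z(\sigma_0)\leq\sum_gw_g\leq2m^d$.

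Next multiply \eqref{e:product} by $w(\Gamma)$, sum over nonempty $\Gamma$, and collect the coefficient of each $Z_\Gamma$. This gives
\[
\cl Z\leq\theta\sum_{b\in\T}S_b+\theta\sum_{\Gamma\neq\emptyset}Z_\Gamma\Bigl(\sum_{b\notin\Gamma}w(\Gamma\cup\{b\})S_b-w(\Gamma)\sum_{b\in\Gamma}S_b\Bigr).
\]
Each bracket is nonpositive by \eqref{e:weights}, and the first sum is at most $Cm^d$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:sparse}}

\begin{proof}[Proof of Theorem \ref{t:sparse}]
The state space is finite. Dynkin's formula at time $\tau\wedge t$, followed by Fatou's lemma, Lemma \ref{l:sum} and Observation \ref{o:absorb}, gives
\[
\E Z(\sigma_\tau)\leq2m^d+C\theta m^d\,\E\tau\leq Cn^{5d}\leq n^{6d}.
\]
For a culture $v$, let $\sigma\oplus v$ be obtained by adding $v$ modulo two to the culture of every site. The process $(\sigma_t\oplus v)$ has the same law as $(\sigma_t)$. By Markov's inequality, with probability at least $1-2^Fn^{-d}$ we have $Z(\sigma_\tau\oplus v)\leq n^{7d}$ for all $v$.

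On this event, use Observation \ref{o:absorb} to choose $v$ such that $\sigma_\tau\oplus v$ has no hybrids. This configuration has the same mixed points as $\sigma_\tau$. If $\Gamma$ is a nonempty set of mixed points, Proposition \ref{p:local}(i) yields
\[
e^{\theta|\Gamma|-\kappa\Psi(\Gamma)}=w(\Gamma)Z_\Gamma(\sigma_\tau\oplus v)\leq n^{7d}.
\]
This is \eqref{e:sparse}.
\end{proof}

\section{Modifications for Dimension Two}
\label{s:plane}

The assumption $d\geq3$ was used only in Lemma \ref{l:surface}. In the plane we replace that lemma by an argument about connected sets. Let $d=2$ and $\ell=\lceil\log n\rceil$. We lift the mixed set and the functions $\rho_D$ periodically to $\Z^2$. Squares of side $3\ell$ project isometrically to $\T$, so \eqref{e:sparse} applies to sets of mixed points in such a square.

Two points of $\Z^2$ are \emph{$*$-adjacent} if their $\ell^\infty$-distance is one. Unless marked with $*$, paths and distances refer to the nearest-neighbour graph. The next lemma is the usual packing bound for the greedy algorithm; compare \cite{IW91}.

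\begin{lemma}
\label{l:packing}
\begin{enumerate}
\item[(i)] If $\Gamma$ is $*$-connected and $|\Gamma|\leq\ell$, then $\Psi(\Gamma)\leq8|\Gamma|\log\ell$.
\item[(ii)] If $\Gamma$ lies in a square of side $3\ell$, then $\Psi(\Gamma)\leq24\,\ell\sqrt{|\Gamma|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=|\Gamma|$. In any ordering of $\Gamma$, the points at distance at least $s$ from all their predecessors are at mutual distance at least $s$. Hence $\Psi(\Gamma)\leq\sum_{s=1}^{\diam\Gamma}M_s$, where $M_s$ is the largest size of a subset of $\Gamma$ with mutual distances at least $s$.

For (i), let $s\leq\diam\Gamma\leq2g$. Every point of $\Gamma$ is joined by a $*$-path in $\Gamma$ to a point at distance at least $s/2$. The steps of this path have length at most two, so the open ball of radius $s/2$ about the starting point contains at least $s/4$ points of $\Gamma$. Thus $M_s\leq4g/s$, and $\Psi(\Gamma)\leq4g(1+\log2g)\leq8g\log\ell$.

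For (ii), a square of side $\lceil s/2\rceil$ has diameter less than $s$. So $M_s\leq\min\{g,(12\ell/s)^2\}$ for $s\leq6\ell$. The integral of this bound over $s>0$ is $24\ell\sqrt g$.
\end{proof}

We also use the following boundary connectivity lemma of Kesten \cite[Lemma 2.23]{Ke86}; see also \cite{Ti13}. Let $\Gamma\subseteq\Z^2$ be finite and $*$-connected. Its \emph{exterior boundary} consists of the points outside $\Gamma$ that are $*$-adjacent to $\Gamma$ and are joined to infinity by a path avoiding $\Gamma$. Then the exterior boundary is connected.

\begin{proof}[Proof of Theorem \ref{t:plane}]
Since $N\geq R^2$, we can choose $R_0$ so that $\theta\geq16\kappa\log\ell$ whenever $R\geq R_0\sqrt{\log\log n}$. In particular $\theta\to\infty$ as $n\to\infty$. We work on the event of Theorem \ref{t:sparse} and verify \eqref{e:dichotomy}.

By Lemma \ref{l:packing}(i), a $*$-connected set $\Gamma$ of at most $\ell$ points has $\kappa\Psi(\Gamma)\leq\theta|\Gamma|/2$. If there were such a set of exactly $\ell$ mixed points, \eqref{e:sparse} would give $\theta\leq28$. Hence every $*$-component of the mixed set has fewer than $\ell$ points. Call a point \emph{covered} if it lies in the smallest axis-parallel rectangle containing one of these components.

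{\bf Few points are covered.} Fix a square $z+[\ell]^2$. The components whose rectangles meet it lie in the concentric square of side $3\ell$. Let $n_i$ be the number of them with size in $[2^i,2^{i+1})$. If $n_i\geq1$, apply \eqref{e:sparse} to their union $\Gamma$. Observation \ref{o:psi}(ii) and Lemma \ref{l:packing} give
\[
\theta|\Gamma|\leq\frac\theta2|\Gamma|+24\kappa\ell\sqrt{n_i}+14\ell .
\]
Since $|\Gamma|\geq2^in_i$, it follows that $4^in_i\leq C\ell^2/\theta^2$. Each of these components covers at most $4^{i+1}$ points, and $i\leq\log_2\ell$. So the proportion of covered points in $z+[\ell]^2$ is at most $C(\log\ell)/\theta^2$, which is less than $\varepsilon/2$ for large $n$.

{\bf Any two uncovered points are joined by a path with no mixed points.} Take any path between them, and suppose it meets a component $\Gamma$. Both endpoints lie outside the rectangle of $\Gamma$, so they are joined to infinity by paths avoiding $\Gamma$. The point just before the first visit to $\Gamma$ and the point just after the last visit therefore belong to the exterior boundary of $\Gamma$. Replace the part between them by a path in that boundary, which has no mixed points. This reduces the number of components met by the path, and we repeat until none is left.

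Now let $D$ be a union of domains. Along a path with no mixed points, $\rho_D(\cdot,L)$ avoids $[\varepsilon,1-\varepsilon]$ by Lemma \ref{l:mixed}, and it changes by at most $1/L$ at each step. So either $\rho_D(b,L)<\varepsilon$ for all uncovered $b$, or $\rho_D(b,L)>1-\varepsilon$ for all uncovered $b$. Consequently the average
\[
\frac1{\ell^2}\sum_{b\in z+[\ell]^2}\rho_D(b,L)=\frac1{L^2}\sum_{y\in[L]^2}\rho_D(z+y,\ell)
\]
lies outside $[3\varepsilon/2,1-3\varepsilon/2]$. By \eqref{e:lip} it differs from $\rho_D(z,\ell)$ by at most $2L/\ell<\varepsilon/2$. This proves \eqref{e:dichotomy}, and Lemma \ref{l:giant} finishes the proof.
\end{proof}

\section{Open Questions}
\label{s:open}

Several parts of the predicted phase diagram lie beyond the arguments given here.

\begin{itemize}
\item {\bf How short can the range be?} We do not know whether a constant range suffices in the plane, or whether nearest-neighbour interactions suffice in any dimension $d\geq2$. A segment of $g$ points has $\Psi$ of order $g\log g$, so \eqref{e:sparse} alone cannot exclude a long wall in the plane when $R$ is fixed.

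\item {\bf What happens with more than two values per feature?} Lemma \ref{l:spread} uses the fact that every hybrid interacts with both pure cultures. For $q\geq3$ there can be activity on one side of a wall that never opens the wall, and a different measure of activity seems to be needed.

\item {\bf Is there complete consensus?} For fixed $R$, Theorem \ref{t:high} allows a small positive density of sites outside the largest domain. Does this density tend to zero as $n\to\infty$? Is the final state in fact constant with high probability?
\end{itemize}

\end{document}
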